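\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cH{{\mathcal H}}
\newcommand\Z{{\mathbb Z}}
\newcommand\eps{\varepsilon}

\title{The Tur\'an number of Berge cliques in large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_r(n,\textup{Berge-}F)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices that contains no Berge copy of the graph $F$. For the clique $F=K_k$, Tur\'an's theorem extends to this setting when $r<k$. When $r\ge k\ge 4$ the function is at most quadratic in $n$, but its leading coefficient has remained unknown.

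We determine this coefficient asymptotically. We prove that
\[
\ex_r(n,\textup{Berge-}K_k)=(1+o(1))\frac{k(k-1)}{r(r-1)}\binom n2
\]
for all $k\le r\le 2^{o(k)}$, where first $n$ and then $k$ tends to infinity. The range is best possible: the formula fails as soon as $r$ is exponential in $k$. More generally, we obtain the asymptotic value $e(F)\binom n2/\binom r2$ for every dense graph $F$ with no sparse cut and with small independence number, and in particular for almost all graphs. The results follow from two general lemmas: a weighted counting bound, and a construction from commuting and anticommuting matrices.
\end{abstract}

\section{Introduction}

Let $F$ be a graph and $\cH$ a hypergraph. We say that $\cH$ contains a \emph{Berge-$F$} if the vertices of $F$ can be placed on distinct vertices of $\cH$ so that each edge of $F$ lies in a hyperedge, with different hyperedges used for different edges. Otherwise $\cH$ is \emph{Berge-$F$-free}. This notion, due to Gerbner and Palmer \cite{gp1}, extends the classical Berge paths and cycles. We write
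\[
\ex_r(n,\textup{Berge-}F)
\]
for the largest number of hyperedges in a Berge-$F$-free $r$-uniform hypergraph with $n$ vertices.

\vspace{2mm}

The basic case is that of a clique $F=K_k$, and it has two very different ranges. For $r<k$ the answer is the expected analogue of Tur\'an's theorem. Work of Mubayi \cite{mub} and Pikhurko \cite{pik} shows that the balanced complete $(k-1)$-partite $r$-uniform hypergraph is extremal for large $n$. Gerbner, Methuku and Palmer \cite{gmp} proved that it is extremal for every $n$ when $k>r+2$.

For $r\ge k$ that hypergraph has no hyperedges, and much less is known. The following inequality connects the problem to $\ex(n,K_r,F)$, the largest number of $r$-cliques in an $F$-free graph on $n$ vertices.

\begin{prop}[Gerbner, Palmer \cite{gp2}]\label{sandwich}
Every graph $F$ satisfies
\[
\ex(n,K_r,F)\le \ex_r(n,\textup{Berge-}F)\le \ex(n,K_r,F)+\ex(n,F).
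\]
\end{prop}

When $r\ge |V(F)|$ we have $\ex(n,K_r,F)=0$, so this only places the answer between $0$ and $\ex(n,F)$. Gy\H ori \cite{gyori} showed that for the triangle and $r\in\{3,4\}$ the answer is $\lfloor n^2/8\rfloor$ for large $n$, and Gerbner \cite{book} obtained asymptotics for books and fans. Gr\'osz, Methuku and Tompkins \cite{gmt} proved that $\ex_r(n,\textup{Berge-}K_k)$ is $\Omega(n^2)$ for $r\le (k-1)^2$, and that it is $o(n^2)$ once $r$ exceeds a Ramsey number that is exponential in $k$; see also \cite{note}. To our knowledge, no published result gives the leading coefficient in the quadratic range, even asymptotically, for cliques other than the triangle.

\vspace{2mm}

In this paper we find that coefficient for large cliques. Theorem~\ref{cliques} states that, for $r=r(k)\ge k$,
\begin{equation}\label{eq:main}
\ex_r(n,\textup{Berge-}K_k)=(1+o(1))\frac{k(k-1)}{r(r-1)}\binom n2
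\quad\textup{if and only if}\quad \log r=o(k).
\end{equation}
Here $n\to\infty$ first and $k\to\infty$ afterwards. Together with the results for $r<k$, this gives the asymptotics of the Tur\'an number of a large Berge clique in every subexponential uniformity. We stress that \eqref{eq:main} is asymptotic in $k$. We do not determine the exact coefficient for any fixed $k\ge4$.

The formula is a special case of a general one. Theorem~\ref{dense} gives
\[
\ex_r(n,\textup{Berge-}F)=(1+o(1))\,e(F)\binom n2\Big/\binom r2
\]
whenever $F$ is a $k$-vertex graph all of whose cuts are dense, $r\ge k$, and the independence number satisfies $\alpha(F)\log r=o(k)$. This covers almost all graphs, as well as balanced complete multipartite graphs with many parts. The answer is thus governed by the number of edges of $F$, in contrast with the range $r<\chi(F)$, where it is governed by the chromatic number.

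\vspace{2mm}

The formula says that a Berge-$F$-free hypergraph can cover a typical pair of vertices about $e(F)$ times. This may be surprising, because pairs that are covered at least $e(F)$ times can be assigned distinct hyperedges greedily. A natural attempt is to pack the complete graph with blocks of size slightly more than $r$ and to put almost $e(F)$ hyperedges in each block. This fails, since the packing contains many copies of $F$ whose edges lie in different blocks. We modify the packing so that a small proportion of the pairs in each block satisfy linear equations. These equations force almost all vertices of every copy of $F$ into a single block, where there are too few hyperedges to complete a Berge-$F$.

The next section contains the two general lemmas. In Section~\ref{sec:dense} we apply them to dense graphs, and in Section~\ref{sec:cliques} we prove \eqref{eq:main}. All logarithms are natural, and $[s]=\{1,\dots,s\}$.

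\section{General lemmas for large uniformity}

We begin with the upper bound. Let $F$ have $m\ge2$ edges and let $\cH$ be a hypergraph. For a pair $e$ of vertices, let $d(e)$ be the number of hyperedges containing $e$. Call $e$ \emph{light} if $1\le d(e)\le m-1$, and put
\[
w(e)=\begin{cases} 1/d(e) & \textup{if $e$ is light,}\\ 0&\textup{otherwise.}\end{cases}
\]
For a set $Q$ of vertices, $w(Q)$ denotes the total weight of the pairs in $Q$. Each light pair contributes exactly $1$ to the sum of $w(h)$ over all hyperedges. Hence, if $\cH$ has $n$ vertices,
\begin{equation}\label{eq:total}
\sum_{h\in\cH}w(h)\le\binom n2 .
\end{equation}

English, Gerbner, Methuku and Palmer \cite{egmp} showed that $\sum_{h\in \cH}|h|^2=O(n^2)$ for every Berge-$F$-free hypergraph whose hyperedges have at least $|V(F)|$ vertices. Our first lemma is a version of their result with a constant that will turn out to be asymptotically sharp.

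\begin{lemma}\label{upper}
Let $F$ be a graph with $m\ge2$ edges. Let $\cH$ be a Berge-$F$-free hypergraph on $n$ vertices in which every hyperedge has at least $|V(F)|$ vertices. Then the edges of any copy of $F$ placed inside a hyperedge have total weight at least $m/(m-1)$, and
\[
\sum_{h\in\cH}\binom{|h|}2\le (m-1)\binom n2.
\]
In particular, $\ex_r(n,\textup{Berge-}F)\le (m-1)\binom n2/\binom r2$ for all $n$ and all $r\ge|V(F)|$.
\end{lemma}

\begin{proof}
Place a copy of $F$ inside a hyperedge $h$. Its edges cannot be assigned distinct hyperedges containing them. By Hall's theorem, there is a set $S$ of its edges such that at most $|S|-1$ hyperedges contain a member of $S$. Every $e\in S$ then satisfies $1\le d(e)\le |S|-1\le m-1$. So $e$ is light, and
\[
\sum_{e\in S}w(e)\ge\frac{|S|}{|S|-1}\ge\frac m{m-1}.
\]
This proves the first statement.

Now place $F$ in $h$ by a uniformly random injection. The expected weight of its edges is $m\,w(h)/\binom{|h|}2$, so $w(h)\ge\binom{|h|}2/(m-1)$. Summing over $h$ and using \eqref{eq:total} completes the proof.
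\end{proof}

We turn to the construction. Fix a red-blue coloring of the edges of the complete graph on $[s]$. A \emph{labeling} of $F$ is a map $\varphi:V(F)\to[s]$ that gives different values to adjacent vertices. Given a labeling, a pair of vertices $u,v$ of $F$ with $\varphi(u)\ne\varphi(v)$ is called \emph{red} or \emph{blue} according to the color of $\varphi(u)\varphi(v)$. This applies whether or not $uv$ is an edge of $F$. In particular, every edge of $F$ is red or blue.

A set $S\subseteq V(F)$ is \emph{rigid} if it has an ordering $v_1,\dots,v_\ell$, with $\ell\ge2$, such that
\begin{itemize}
\item $v_1,v_2$ is a blue pair, and
\item for every $i\ge3$, the vertex $v_i$ is joined by red edges of $F$ to both vertices of some blue pair in $\{v_1,\dots,v_{i-1}\}$.
\end{itemize}

\begin{lemma}\label{lower}
Let $F$ be a graph, and let $r,s,\mu$ be positive integers with $|V(F)|\le r\le s$ and $\mu\le\binom sr$. Suppose that there is a red-blue coloring of the complete graph on $[s]$ such that, for every labeling of $F$, some rigid set spans more than $\mu$ blue edges of $F$. Then, as $n\to\infty$,
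\[
\ex_r(n,\textup{Berge-}F)\ge(1-o(1))\frac{\mu}{s^2}\,n^2 .
\]
\end{lemma}

\begin{proof}
Let $q\ge3$ be odd and put $M=2^s$. Let $W$ be the set of all functions $f:\Z_2^s\to\Z_q$, so that $|W|=q^M$. We need linear maps on $W$ with prescribed commutation relations. Their existence is standard: it is a variant of the Jordan--Wigner construction, and the algebras they generate are quasi-Clifford algebras \cite{gh}.

\begin{clm}\label{matrices}
There are $\Z_q$-linear maps $L_1,\dots,L_s:W\to W$ such that $L_i^2=I$ for every $i$, $L_iL_j=L_jL_i$ if $ij$ is red, and $L_iL_j=-L_jL_i$ if $ij$ is blue.
\end{clm}

\begin{proof}[Proof of Claim~\ref{matrices}]\renewcommand{\qedsymbol}{$\blacksquare$}
Let $e_1,\dots,e_s$ be the standard basis of $\Z_2^s$. For $y\in\Z_2^s$, let $\sigma_i(y)$ be the product of $(-1)^{y_j}$ over those $j<i$ for which $ij$ is blue. Define
\[
(L_if)(y)=\sigma_i(y)f(y+e_i).
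\]
The sign $\sigma_i(y)$ depends only on $y_1,\dots,y_{i-1}$. Hence $L_i^2=I$, and for $j<i$ we have
\begin{align*}
(L_iL_jf)(y)&=\sigma_i(y)\,\sigma_j(y)\,f(y+e_i+e_j),\\
(L_jL_if)(y)&=\sigma_i(y+e_j)\,\sigma_j(y)\,f(y+e_i+e_j).
\end{align*}
Finally, $\sigma_i(y+e_j)$ equals $\sigma_i(y)$ if $ij$ is red and $-\sigma_i(y)$ if $ij$ is blue.
\end{proof}

We use only the following two consequences of these relations:
\begin{align}
(L_i-L_j)^2&=2I &&\textup{if $ij$ is blue,}\label{eq:blue}\\
(L_i+L_j)(L_i-L_j)&=0 &&\textup{if $ij$ is red.}\label{eq:red}
\end{align}
As $q$ is odd, \eqref{eq:blue} shows that $L_i-L_j$ is invertible when $ij$ is blue.

The vertex set of our hypergraph is $[s]\times W$. For $a,b\in W$, define the \emph{block}
\[
B(a,b)=\{(i,\,a+L_ib): i\in[s]\}.
\]
If $ij$ is blue, then the equations $x=a+L_ib$ and $y=a+L_jb$ have exactly one solution $(a,b)$, for any $x,y\in W$. In other words,
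\begin{equation}\label{eq:unique}
\textup{if $ij$ is blue, then $(i,x)$ and $(j,y)$ lie in $B(a,b)$ for exactly one pair $(a,b)$.}
\end{equation}

Choose distinct $r$-element sets $J_1,\dots,J_\mu\subseteq[s]$. Let $\cH$ consist of the hyperedges
\[
\{(i,\,a+L_ib): i\in J_t\}\qquad (a,b\in W,\ 1\le t\le\mu).
\]
Each $J_t$ contains a blue pair, since otherwise an injection $V(F)\to J_t$ would be a labeling with no rigid set. By \eqref{eq:unique}, the listed hyperedges are therefore distinct, and $|\cH|=\mu q^{2M}$.

Suppose that $\cH$ contains a Berge-$F$, in which the vertex $v$ of $F$ is placed at $(\varphi(v),x_v)$. The vertices of a hyperedge have different first coordinates, so $\varphi$ is a labeling. Let $S$ be a rigid set that spans more than $\mu$ blue edges of $F$.

\begin{clm}\label{oneblock}
All vertices of $S$ are placed in one block.
\end{clm}

\begin{proof}[Proof of Claim~\ref{oneblock}]\renewcommand{\qedsymbol}{$\blacksquare$}
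By \eqref{eq:unique}, the first two vertices of $S$ are placed in a common block $B(a,b)$. Let $v$ be a later vertex, and assume that all vertices before $v$ are placed in $B(a,b)$. There is a blue pair $u,u'$ of earlier vertices such that $vu$ and $vu'$ are red edges of $F$. Write $i,j,j'$ for the labels of $v,u,u'$, and put $z=x_v-a-L_ib$. We have to show that $z=0$.

The edge $vu$ lies in a hyperedge, and hence in some block $B(a',b')$. Thus $x_v-x_u=(L_i-L_j)b'$. Since also $x_u=a+L_jb$, we get
\[
z=(x_v-x_u)-(L_i-L_j)b=(L_i-L_j)(b'-b).
\]
Now \eqref{eq:red} gives $(L_i+L_j)z=0$. The same argument for $vu'$ gives $(L_i+L_{j'})z=0$. Subtracting, we obtain $(L_j-L_{j'})z=0$. As $jj'$ is blue, $z=0$.
\end{proof}

By Claim~\ref{oneblock} and \eqref{eq:unique}, a hyperedge that contains a blue edge of $F[S]$ must be one of the $\mu$ hyperedges of that block. But $F[S]$ has more than $\mu$ blue edges, and they need distinct hyperedges. This contradiction shows that $\cH$ is Berge-$F$-free.

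Given a large $n$, take the largest odd $q$ with $sq^M\le n$ and add isolated vertices. Then $q^M=(1-o(1))n/s$, and the lemma follows.
\end{proof}

Note that the two lemmas nearly match if $s$ is close to $r$ and $\mu$ is close to $e(F)$. For this, red pairs have to be rare, and yet every labeling has to produce an almost spanning rigid set. We show next that a random coloring meets both requirements.

\section{Berge dense graphs}\label{sec:dense}

For $X,Y\subseteq V(F)$, let $e_F(X,Y)$ be the number of ordered pairs $(u,v)\in X\times Y$ with $uv\in E(F)$. For $0<\rho\le1$, we call a $k$-vertex graph $F$ \emph{$\rho$-connected} if
\[
e_F(X,V(F)\setminus X)\ge\rho|X|(k-|X|)\qquad\textup{for every } X\subseteq V(F).
\]
Taking $|X|=1$ shows that such a graph has at least $\rho\binom k2$ edges.

\begin{thm}\label{dense}
For all $0<\eps,\rho\le1$ there is $\eta=\eta(\eps,\rho)>0$ with the following property. Let $F$ be a $\rho$-connected graph on $k\ge2$ vertices, let $r\ge k$, and suppose that $\alpha(F)\log r\le\eta k$. Then, for all sufficiently large $n$,
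\[
(1-\eps)\frac{e(F)}{\binom r2}\binom n2\le\ex_r(n,\textup{Berge-}F)\le\frac{e(F)}{\binom r2}\binom n2 .
\]
One may take $\eta=c_0(\eps\rho)^{12}$ for an absolute constant $c_0>0$.
\end{thm}

We first find a coloring that behaves uniformly under all labelings. Given a coloring and a labeling, let $R$ denote the graph on $V(F)$ formed by the red edges of $F$.

\begin{lemma}\label{random}
Let $0<p,\delta<1$, let $F$ be a graph on $k\ge2$ vertices, and let $s\ge k$. Suppose that $\alpha(F)\log s\le\delta^2k/600$. Then the complete graph on $[s]$ has a red-blue coloring such that the following hold for every labeling of $F$ and all $X,Y\subseteq V(F)$.
\begin{enumerate}
\item[\textup{(i)}] $|e_R(X,Y)-p\,e_F(X,Y)|\le\delta k^2$.
\item[\textup{(ii)}] The set $X$ contains at least $(1-p)|X|^2-\delta k^2$ ordered blue pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\alpha(F)$ and $\ell=\lceil k/t\rceil$, so that $\ell\ge600\delta^{-2}\log s$. Color each pair $ij$ red with probability $p$, independently, and let $\xi_{ij}$ be the indicator that $ij$ is red.

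Let $G$ be either $F$ or the complete graph on $V(F)$. Let $P,P'\subseteq V(F)$ have size at most $\ell$, and let $\psi:P\to[s]$ and $\psi':P'\to[s]$ be injections. Consider
\[
D=\sum\bigl(\xi_{\psi(u)\psi'(v)}-p\bigr),
\]
where the sum runs over all $(u,v)\in P\times P'$ with $uv\in E(G)$ and $\psi(u)\ne\psi'(v)$. The sum has at most $\ell^2$ terms, and each variable $\xi_{ij}$ occurs at most twice. So the squares of the coefficients add up to at most $2\ell^2$, and Hoeffding's inequality \cite{hoeff} gives
\[
\mathbb P\bigl(|D|>\delta\ell^2/8\bigr)\le2e^{-\delta^2\ell^2/64}.
\]
There are at most $2(ks+1)^{2\ell}\le2s^{6\ell}$ choices of $G,P,P',\psi,\psi'$, and
\[
4s^{6\ell}e^{-\delta^2\ell^2/64}\le\exp\bigl(8\ell\log s-\delta^2\ell^2/64\bigr)<1.
\]
Hence we can fix a coloring with $|D|\le\delta\ell^2/8$ for all of these choices.

Now let $\varphi$ be a labeling. The vertices with a given label form an independent set, so there are at most $t$ of them. List the vertices so that those with equal labels are consecutive, and distribute them cyclically among $t$ sets $V_1,\dots,V_t$. Each $V_i$ has at most $\ell$ elements, and $\varphi$ is injective on it. Apply the bound on $D$ with $P=X\cap V_i$ and $P'=Y\cap V_j$, and sum over $i$ and $j$. Since $t\ell\le2k$, we obtain
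\begin{equation}\label{eq:disc}
\Bigl|\sum\bigl(\xi_{\varphi(u)\varphi(v)}-p\bigr)\Bigr|\le\frac{t^2\delta\ell^2}8\le\frac{\delta k^2}2 ,
\end{equation}
where the sum runs over all $(u,v)\in X\times Y$ with $uv\in E(G)$ and $\varphi(u)\ne\varphi(v)$.

Taking $G=F$ gives (i). For (ii), take $G$ complete and $Y=X$. By \eqref{eq:disc}, the set $X$ contains at most $p|X|^2+\delta k^2/2$ ordered red pairs. At most $tk\le\delta k^2/2$ ordered pairs in $X\times X$ have equal labels, and all remaining pairs are blue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Set
\[
p=\frac\eps4,\qquad\beta=\frac{p\rho}4,\qquad\gamma=\frac{\beta^2}4,\qquad\delta=\frac{\beta^2\gamma^2}4,\qquad\eta=\frac{\delta^2}{1200}.
\]
Then $\eta=c_0(\eps\rho)^{12}$ for an absolute constant $c_0$, and $\delta\le\beta\gamma\le\gamma\le\beta$. The hypothesis implies $k\ge(\log2)/\eta\ge40/(\eps\rho)$. Therefore
\begin{equation}\label{eq:large}
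e(F)\ge\frac{\rho k^2}4\ge\frac8\eps\qquad\textup{and}\qquad\frac5r\le\frac\eps8 .
\end{equation}
The upper bound follows from Lemma~\ref{upper}.

For the lower bound put $s=r+2$. As $\log s\le2\log r$, Lemma~\ref{random} applies. Fix the coloring it provides, and consider any labeling of $F$. Write $V=V(F)$.

\begin{clm}\label{spanning}
There is a rigid set $S$ with $|V\setminus S|<\gamma k$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{spanning}]\renewcommand{\qedsymbol}{$\blacksquare$}
By (i) and \eqref{eq:large},
\[
2e(R)\ge2p\,e(F)-\delta k^2\ge2\beta k^2-\delta k^2\ge\beta k^2,
\]
so $R$ has average degree at least $\beta k$. Count the triples $(v,u,u')$ in which $u,u'$ is a blue pair of neighbors of $v$ in $R$. By (ii) and convexity, there are at least
\[
\sum_{v\in V}\Bigl(\frac{d_R(v)^2}2-\delta k^2\Bigr)\ge\Bigl(\frac{\beta^2}2-\delta\Bigr)k^3\ge\gamma k^3
\]
of them. Thus some blue pair has at least $\gamma k$ common neighbors in $R$. The pair and its common neighbors form a rigid set.

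Let $S$ be a largest rigid set, so that $|S|\ge\gamma k$. Suppose that also $|V\setminus S|\ge\gamma k$. Since $F$ is $\rho$-connected, $e_F(S,V\setminus S)\ge\rho\gamma k^2/2$. By (i),
\[
e_R(S,V\setminus S)\ge2\beta\gamma k^2-\delta k^2\ge\beta\gamma k^2.
\]
So there is a vertex $v\notin S$ whose set $X$ of $R$-neighbors in $S$ has size at least $\beta\gamma k$. By (ii), the number of ordered blue pairs in $X$ is at least $\beta^2\gamma^2k^2/2-\delta k^2>0$. Hence $S\cup\{v\}$ is rigid, which contradicts the choice of $S$.
\end{proof}

At most $\gamma k^2$ edges of $F$ meet $V\setminus S$. By (i), at most $p\,e(F)+\delta k^2/2$ edges of $F$ are red. Moreover, \eqref{eq:large} gives
\[
\gamma k^2+\frac{\delta k^2}2\le2\gamma k^2=\frac{p^2\rho^2k^2}{32}<p\,e(F).
\]
Therefore $S$ spans more than $(1-2p)e(F)$ blue edges of $F$.

Put $\mu=\lfloor(1-2p)e(F)\rfloor$. Then $\mu\le\binom k2\le\binom{r+2}2=\binom sr$, and $\mu\ge(1-5\eps/8)e(F)$ by \eqref{eq:large}. Since $r(r-1)/(r+2)^2\ge1-5/r\ge1-\eps/8$, Lemma~\ref{lower} gives
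\[
\ex_r(n,\textup{Berge-}F)\ge(1-o(1))\frac{\mu n^2}{(r+2)^2}\ge(1-o(1))\Bigl(1-\frac{3\eps}4\Bigr)\frac{e(F)\,n^2}{r(r-1)}.
\]
For large $n$, this is at least $(1-\eps)e(F)\binom n2/\binom r2$.
\end{proof}

Observe that the theorem also shows that the constant $m-1$ in Lemma~\ref{upper} is asymptotically best possible for these graphs, even among uniform hypergraphs. Let us record two families to which it applies.

\begin{cor}\label{examples}
For every $\eps>0$ there is $c>0$ such that the conclusion of Theorem~\ref{dense} holds in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] $F$ is any of a proportion $1-o(1)$ of the graphs on $[k]$, and $k\le r\le e^{ck/\log k}$.
\item[\textup{(b)}] $F$ is the complete $j$-partite graph with parts of size $t$, where $j\ge4$, and $jt\le r\le e^{cj}$.
\end{enumerate}
\end{cor}

\begin{proof}
With probability $1-o(1)$, the random graph $G(k,1/2)$ has independence number at most $3\log k$. For a given set of $a\le k/2$ vertices, the probability that fewer than $a(k-a)/4$ edges leave it is at most $e^{-ak/16}$. As $\sum_{a\ge1}k^ae^{-ak/16}=o(1)$, almost all graphs are $1/4$-connected. This proves (a).

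In (b) we have $k=jt$ and $\alpha(F)=t$. The number of non-adjacent pairs across a cut $(X,Y)$ is at most $t\min\{|X|,|Y|\}\le2|X||Y|/j$. Hence $F$ is $1/2$-connected.
\end{proof}

If we drop the assumption on cuts, we still obtain the right dependence on all three parameters $n$, $k$ and $r$.

\begin{cor}\label{order}
For every $0<\rho<1/2$ there is $\eta'>0$ with the following property. Let $F$ have $k$ vertices and at least $\rho k^2$ edges, let $r\ge k$, and suppose that $\alpha(F)\log r\le\eta'k$. Then, for all sufficiently large $n$,
\[
\rho^5\,\frac{k^2n^2}{r^2}\le\ex_r(n,\textup{Berge-}F)\le\frac12\cdot\frac{k^2n^2}{r^2}.
\]
\end{cor}

\begin{proof}
Put $\eta'=4\rho^2\eta(1/2,\rho)$. The upper bound follows from Lemma~\ref{upper}. For the lower bound, choose an induced subgraph $F_0$, with $k_0\ge1$ vertices and $m_0$ edges, that maximizes $m_0/k_0^{3/2}$. Then
\[
k_0^2/2\ge m_0\ge\rho k^{1/2}k_0^{3/2}\ge\rho k_0^2,
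\]
so $k_0\ge4\rho^2k$ and $m_0\ge16\rho^5k^2$. Consider a cut of $F_0$ with sides of sizes $xk_0$ and $(1-x)k_0$. By the choice of $F_0$, the number of edges across it is at least
\[
m_0\bigl(1-x^{3/2}-(1-x)^{3/2}\bigr)=m_0\bigl(x(1-\sqrt x)+(1-x)(1-\sqrt{1-x})\bigr)\ge m_0\,x(1-x).
\]
Thus $F_0$ is $\rho$-connected. Also $\alpha(F_0)\log r\le\eta(1/2,\rho)k_0$. Every Berge-$F_0$-free hypergraph is Berge-$F$-free, so the bound follows from Theorem~\ref{dense} applied to $F_0$ with $\eps=1/2$.
\end{proof}

\section{Berge-\texorpdfstring{$K_k$}{Kk}}\label{sec:cliques}

Gerbner, Methuku and Palmer \cite{gmp} proved that
\[
\ex_r(n,\textup{Berge-}K_k)\le\max\{\ex(n,K_k),\ex(n,K_r,K_k)\}.
\]
For $r\ge k$ the right-hand side is the ordinary Tur\'an number $\ex(n,K_k)$. We now state the precise form of \eqref{eq:main}.

\begin{thm}\label{cliques}
Let $r\ge k\ge3$.
\begin{enumerate}
\item[\textup{(a)}] For every $\eps>0$ there is $c>0$ such that if $r\le e^{ck}$ and $n\ge n_0(k,r,\eps)$, then
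\[
(1-\eps)\frac{k(k-1)}{r(r-1)}\binom n2\le\ex_r(n,\textup{Berge-}K_k)\le\frac{k(k-1)}{r(r-1)}\binom n2 .
\]
\item[\textup{(b)}] For every $c>0$ there are $\eps>0$ and $k_0$ such that if $k\ge k_0$, $r\ge e^{ck}$ and $n\ge n_0(k,r,c)$, then
\[
\ex_r(n,\textup{Berge-}K_k)\le(1-\eps)\frac{k(k-1)}{r(r-1)}\binom n2 .
\]
\end{enumerate}
\end{thm}

For part (b) we improve Lemma~\ref{upper} when the hyperedges are very large. We use the graph removal lemma (see \cite{cf}): for fixed $k$, an $n$-vertex graph with $o(n^k)$ copies of $K_k$ can be made $K_k$-free by deleting $o(n^2)$ edges. The idea of combining the removal lemma with Ramsey's theorem inside a hyperedge comes from \cite{gmt}. Let $R(k,t)$ be the usual Ramsey number.

\begin{prop}\label{ramsey}
Fix integers $2\le t<k$ and $r\ge R(k,t)+k$. Then
\[
\ex_r(n,\textup{Berge-}K_k)\le\frac{\binom k2-\binom t2}{\bigl(r-R(k,t)-t\bigr)^2}\,n^2+o(n^2).
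\]
\end{prop}

\begin{proof}
Let $\cH$ be a Berge-$K_k$-free $r$-uniform hypergraph on $n$ vertices. Define light pairs and weights as before, with $m=\binom k2$, and let $G$ be the graph of light pairs.

Every copy of $K_k$ in $G$ has two edges that lie in a common hyperedge, since otherwise it would give a Berge-$K_k$. We can choose the first of these edges in at most $n^2$ ways, the hyperedge in at most $m$ ways, and the second edge in at most $r^2$ ways. The two edges cover at least three vertices, so $G$ has $O(n^{k-1})$ copies of $K_k$. By the removal lemma, some set of $o(n^2)$ light pairs contains an edge of each copy. These pairs lie in $o(n^2)$ hyperedges altogether. Hence $G[h]$ is $K_k$-free for all but $o(n^2)$ hyperedges $h$.

Fix a hyperedge $h$ for which $G[h]$ is $K_k$-free. Any $R(k,t)$ vertices of $h$ include $t$ vertices that span no light pair. We can therefore greedily choose disjoint $t$-element sets $T_1,\dots,T_j\subseteq h$, none containing a light pair, whose union $U$ has size $u>r-R(k,t)\ge k$. Call a pair in $U$ \emph{crossing} if it meets two different sets $T_i$. There are $u(u-t)/2$ crossing pairs, and all other pairs in $U$ have weight zero.

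Form a random $k$-element set $Q$ by taking a uniformly random $T_i$, together with $k-t$ uniformly random vertices of $U\setminus T_i$. By symmetry, all crossing pairs are equally likely to lie in $Q$. Also, $Q$ contains at most $\binom k2-\binom t2$ crossing pairs. Lemma~\ref{upper} shows that $w(Q)>1$ for every outcome, so
\[
1<\mathbb E\,w(Q)\le\frac{\binom k2-\binom t2}{u(u-t)/2}\,w(h).
\]
It follows that
\[
w(h)\ge\frac{(r-R(k,t)-t)^2}{2\bigl(\binom k2-\binom t2\bigr)}
\]
for all but $o(n^2)$ hyperedges. Together with \eqref{eq:total}, this gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cliques}]
The graph $K_k$ is $1$-connected and has independence number $1$. So (a) is Theorem~\ref{dense} with $c=\eta(\min\{\eps,1\},1)$.

For (b), choose $0<\gamma<1/2$ with $\gamma\log(2e/\gamma)<c/4$, and put $t=\lceil\gamma k\rceil$. For large $k$ we have $2\le t<k$, and the Erd\H os--Szekeres bound \cite{es} gives
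\[
R(k,t)\le\binom{k+t}t\le\Bigl(\frac{2e}\gamma\Bigr)^{\gamma k+1}\le e^{ck/2}.
\]
Thus $(R(k,t)+k)/r\to0$ as $k\to\infty$, uniformly over $r\ge e^{ck}$, and Proposition~\ref{ramsey} applies. Divide its bound by $\frac{k(k-1)}{r(r-1)}\binom n2$ and let $n\to\infty$. The limit is
\[
\Bigl(1-\frac{t(t-1)}{k(k-1)}\Bigr)\frac{r(r-1)}{(r-R(k,t)-t)^2}.
\]
As $k\to\infty$, this tends to $1-\gamma^2$, uniformly over $r\ge e^{ck}$. So we may take $\eps=\gamma^2/2$.
\end{proof}

In particular, we can say exactly when the upper bound $\ex(n,K_k)$ from \cite{gp2,gmp} is asymptotically correct. As in \eqref{eq:main}, the limit in $n$ is taken before the limit in $k$.

\begin{cor}
Let $r=r(k)\ge k$. Then $\ex_r(n,\textup{Berge-}K_k)=(1+o(1))\,\ex(n,K_k)$ if and only if $r/k\to1$.
\end{cor}

\begin{proof}
By Tur\'an's theorem, $\ex(n,K_k)=(1-o(1))\binom n2$ in this limit. If $r/k\to1$, apply Theorem~\ref{cliques}(a). Conversely, Lemma~\ref{upper} gives $\ex_r(n,\textup{Berge-}K_k)\le(k/r)^2\binom n2$ for every $r\ge k$.
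\end{proof}

We close with what our methods leave open. The exact coefficient of $n^2$ is not determined for any fixed $r\ge k\ge4$, the first case being Berge-$K_4$ in $4$-uniform hypergraphs. Theorem~\ref{dense} bounds the relative error in \eqref{eq:main} by $O\bigl((\log r/k)^{1/12}\bigr)$, and we have not tried to optimize this exponent. Finally, our construction needs $n$ to be doubly exponential in $r$. It would be interesting to know whether \eqref{eq:main} holds for much smaller $n$.

\end{document}
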